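\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\M}{\mathscr M}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Modified Curvatures with Unbounded Weights:\\
Capacity, Volume Growth and Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open manifolds on which the modified curvature
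$\Ric-\frac1p\phi^p\Delta\phi^{-p}$ is nonnegative for an arbitrary
positive weight $\phi$, that is, whose Ricci curvature is nonnegative in the
spectral sense. In dimension three, and in the optimal range $p>\frac12$, we
prove that the capacity of balls grows at most linearly, that the Sobolev
inequality forces cubic volume growth, and that every nonparabolic example is
diffeomorphic to $\R^3$. In higher dimensions the volume can grow arbitrarily
fast, for every $p$, even when the Sobolev inequality holds.
\end{abstract}

\section{Introduction}

Nonnegative Ricci curvature bounds the volume of balls by Bishop's theorem,
and it determines the topology of an open three-manifold by the theorems of
Schoen--Yau \cite{SY} and Liu \cite{Liu}. In many situations, for instance on
stable minimal hypersurfaces, the curvature has a negative part which is only
dominated by the Laplacian. In his work on reflecting diffusions, F.-Y. Wang
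\cite{W} compensated negative curvature, located in his case on the boundary,
by a positive weight $\phi$. The weight changes the second fundamental form
into $\II+N\log\phi$, where $N$ is the inward normal, and the Ricci tensor
into a modified curvature. The resulting estimates depend on
$\sup\phi/\inf\phi$. We aim to determine what remains of the two classical
theorems when this ratio may be infinite.

Let $(M,\la\cdot,\cdot\ra)$ be a complete connected noncompact Riemannian
manifold of dimension $d$ without boundary. For $p>0$ and a positive
$\phi\in C^2(M)$, the modified curvature of \cite{W} is
$$\Ric^{\phi,p}:=\Ric-\frac1p\big(\phi^p\Delta\phi^{-p}\big)\la\cdot,\cdot\ra .$$
Let $\M(d,p)$ be the class of those $M$ on which $\Ric^{\phi,p}\ge0$ for some
$\phi$. Write $\underline{\Ric}$ for the least eigenvalue of $\Ric$, and
$\Ric_-$ for the negative part of $\underline{\Ric}$. By \cite{FS},
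$M\in\M(d,p)$ if and only if
\begin{equation}\label{spec}
\int_M\big(|\nabla\psi|^2+p\,\underline{\Ric}\,\psi^2\big)\ge0,\qquad
\psi\in C_0^\infty(M).
\end{equation}
This is the spectral Ricci condition of \cite{AX,APX,CMMR}, whose parameter
is $\gamma=1/p$. The class $\M(d,p)$ is stable under rescaling and under
passage to coverings.

The capacity $\Capa(B)$ of a bounded set $B$ is the infimum of
$\int_M|\nabla h|^2$ over compactly supported Lipschitz functions with
$h\ge1$ on $B$. The manifold is parabolic if its balls have capacity zero.
For $d\ge3$ we will also consider the Euclidean Sobolev inequality:

\paragraph{(S)} \emph{There is $S>0$ such that
$\|\psi\|_{2d/(d-2)}^2\le S\|\nabla\psi\|_2^2$ for all
$\psi\in C_0^\infty(M)$.}

\medskip
For $d=2$ and $p>\frac14$, Castillon \cite{Cas}, extending an argument of
Pogorelov, proved quadratic area growth without any bound on $\phi$. For
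$d\ge3$, Carron \cite{C19} obtained Euclidean volume growth under {\bf(S)}
when $p>d-2$ and the weight lies between two positive constants; see also
\cite{CMT}, and the survey \cite{C20} for the volume growth problem. Whether
the bounds on the weight can be dropped is the question we address. Our main
result answers it in all dimensions and for all $p$, together with the
corresponding topological question.

\begin{thm}\label{T}
For $d\ge3$ and $p>0$, the following four assertions are equivalent.
\begin{enumerate}
\item[$(1)$] $d=3$ and $p>\frac12$.
\item[$(2)$] There is a constant $C$ such that $\Capa B(o,R)\le CR^{d-2}$ for
all $M\in\M(d,p)$, $o\in M$ and $R>0$.
\item[$(3)$] For every $M\in\M(d,p)$ satisfying {\bf(S)}, the ratio
$\vol B(o,R)/R^d$ is bounded over $o\in M$ and $R>0$.
\item[$(4)$] Every nonparabolic $M\in\M(d,p)$ is diffeomorphic to $\R^d$.
\end{enumerate}
When $(1)$ holds, one may take $C=C_p:=16\pi\frac{4p-1}{2p-1}$ in $(2)$, and
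the bound in $(3)$ is $(SC_p)^3$.
\end{thm}

A first consequence extends the Schoen--Yau--Liu classification, with no
assumption on the geometry at infinity.

\begin{cor}\label{C1}
Let $d=3$, and suppose that for some $p>\frac12$,
\begin{equation}\label{form}
p\int_M\Ric_-\,\psi^2\le\int_M|\nabla\psi|^2,\qquad\psi\in C_0^\infty(M).
\end{equation}
Then either $M$ is diffeomorphic to $\R^3$, or $\Ric\ge0$ and the universal
cover of $M$ splits off a line isometrically. The conclusion fails for
$p=\frac12$.
\end{cor}

\paragraph{Remark.} (a) The closest earlier work is Carron's \cite{C26}. It
studies open three-manifolds satisfying \eqref{form} through a conformal
metric with nonnegative Bakry--\'Emery curvature, a device which needs $p>1$.
To our knowledge, the diffeomorphism theorem there also assumes {\bf(S)} and
an $L^{3/2}$ bound on the Ricci curvature. The preprints \cite{CC,CS} study
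Green kernels and weighted minimal surfaces under spectral bounds; we have not
compared their statements with $(4)$ in detail. For closed manifolds with a
positive spectral bound, the sharp volume estimate is due to Antonelli and Xu
\cite{AX}.

(b) Two questions in dimension three are not settled here. We do not prove
cubic volume growth without {\bf(S)}; what we obtain unconditionally is the
capacity bound. We also do not classify the parabolic members of $\M(3,p)$
which fail \eqref{form}.

\medskip
The next consequence concerns minimal hypersurfaces. A two-sided stable one
satisfies its hypothesis with $\delta=1$.

\begin{cor}\label{C2}
Let $M$ be a complete noncompact minimal hypersurface immersed in a complete
four-manifold $X$ of nonnegative sectional curvature. Suppose that its second
fundamental form satisfies $\delta\int_M|\II|^2\psi^2\le\int_M|\nabla\psi|^2$
for some $\delta>\frac13$ and all $\psi\in C_0^\infty(M)$.
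\begin{enumerate}
\item[$(1)$] $M$ is totally geodesic or diffeomorphic to $\R^3$.
\item[$(2)$] If $X=\R^4$, or if $M$ is embedded and $X$ has positive
asymptotic volume ratio, then the intrinsic balls of $M$ satisfy
$\vol B(o,R)\le CR^3$.
\end{enumerate}
\end{cor}

The case $X=\R^4$, $\delta=1$ is known from the stable Bernstein theorem of
Chodosh and Li \cite{CL}.

The proof of Theorem \ref{T} applies the Gauss--Bonnet formula to a family
of surfaces. We construct a vector field whose flux through each surface
contains the trace of $\II+N\log\phi$, and whose divergence contains the trace
of $\Ric^{\phi,p}$ and the Gauss curvature. If $M$ has a pole, geodesic
spheres can serve as the surfaces (compare \cite{C20}). In general they
cannot, since they may be disconnected and may have corners. Level sets of
harmonic functions are connected, and have been combined with the
Gauss--Bonnet formula in \cite{St,MW,CL}, but they carry no information on
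distances. We use instead a function which is harmonic, up to a power, where
its gradient is less than $1$, and whose gradient is prevented from exceeding
$1$. The constraint is imposed through a large power of the gradient, as in
\cite{BDM}. The idea of reading off the topology from the Euler characteristic
of level sets also appears in \cite{CLX}.

Theorem \ref{T} is proved in Section 2 and the corollaries in Section 3.
Section 2 gives more than is stated above. Proposition \ref{Pcap} contains
both $(2)$ and the main step towards $(4)$, and Proposition \ref{Pex} shows
that no volume bound of any kind holds when $d\ge4$.

\section{Proof of Theorem \ref{T}}

\subsection{From (1) to (2)}

Let $p>\frac12$, and put
$$\alpha=1-\frac1{2p}\in(0,1),\qquad k=\frac2\alpha,\qquad m=k+2,$$
so that $C_p=8\pi(k+2)$. Until the end of Proposition \ref{Pcap} we assume:

\paragraph{(H)} \emph{$M\in\M(3,p)$ has one end, and every closed connected
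embedded surface separates $M$.}

\medskip
Fix $o\in M$ and a bounded connected smooth domain $\Omega\supset B(o,3)$.
After adding to $\Omega$ the bounded components of its complement, we may
assume that $M\setminus\Omega$ is connected. Let $n$ be an integer with
$4n\ge(k+9)^2$, so large that $B_n:=B(o,1/n)$ is a smooth ball, and set
$A_n=\Omega\setminus\overline{B_n}$. Constants $C$ may depend on
$M,\phi,p,o,\Omega$, but not on $n$ unless we say so.

Define $s_n\in(1,2)$ by $(k+4)(1-1/s_n)=1/n$. Choose a smooth function
$b:[0,\infty)\to[0,n]$ with $b=0$ on $[0,1]$ and $b=n$ on $[s_n,\infty)$, and
let $a(s)=\exp\int_0^s b(\sigma)\sigma^{-1}d\sigma$. Then
\begin{equation}\label{a}
sa'=ba,\qquad a=1\ \text{on }[0,1],\qquad a(s)\ge\max\{1,(s/s_n)^n\}.
\end{equation}
We consider the problem
\begin{equation}\label{eq}
\dv\big(w^ka(|\nabla w|)\nabla w\big)=0\ \text{ in }A_n,\qquad
w|_{\partial B_n}=1,\qquad w|_{\partial\Omega}=1/n,
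\end{equation}
and write $s=|\nabla w|$, $a=a(s)$, $b=b(s)$ and $\Sigma_t=\{w=t\}$.

\begin{lem}\label{L1}
Problem \eqref{eq} has a solution $w\in C^\infty(\overline{A_n})$ with
$1/n<w<1$ in $A_n$ and $s>0$ on $\partial A_n$. For each regular value
$t\in(1/n,1)$, the surface $\Sigma_t$ is connected. Moreover,
\begin{equation}\label{flux}
\int_{A_n}w^kas^2\le\vol\Omega,\qquad
\int_{\partial B_n}as=n^{-k}\int_{\partial\Omega}as\le2\vol\Omega .
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\Phi(s)=\int_0^sa(\sigma)\sigma\,d\sigma$. Given
$\omega\in C(\overline{A_n})$ with $1/n\le\omega\le1$, the strictly convex
functional $\int\omega^k\Phi(|\nabla w|)$ has a unique minimizer in
$W^{1,n+2}(A_n)$ with the boundary values of \eqref{eq}. By truncation the
minimizer takes values in $[1/n,1]$. The minimizers are bounded in
$W^{1,n+2}(A_n)$ uniformly in $\omega$, hence precompact in
$C(\overline{A_n})$, and by uniqueness they depend continuously on $\omega$.
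Schauder's fixed point theorem gives a H\"older continuous weak solution of
\eqref{eq}.

For fixed $n$, the map $\xi\mapsto a(|\xi|)\xi$ is smooth and the eigenvalues
of its derivative are comparable to $(1+|\xi|)^n$. Bounded solutions of such
Dirichlet problems with H\"older coefficients and smooth data are
$C^{1,\beta}$ up to the boundary \cite[Theorem 1]{Lie}. Difference quotients
and the Schauder estimates then give $w\in C^\infty(\overline{A_n})$.

(b) The function $v=w^{k+1}$ solves the linear equation $\dv(a\nabla v)=0$.
The strong maximum principle and Hopf's lemma give $1/n<w<1$ in $A_n$ and
$s>0$ on $\partial A_n$. By the maximum principle, every component of
$\{w>t\}$ reaches $\partial B_n$ and every component of $\{w<t\}$ reaches
$\partial\Omega$. So the sets $\{w>t\}\cup\overline{B_n}$ and
$\{w<t\}\cup(M\setminus\Omega)$ are connected. If a regular level $\Sigma_t$
had two components, these two sets would be joined across either one. Then
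neither component would separate $M$, contrary to {\bf(H)}.

(c) The function
$\zeta=\max\{\frac1n,\,1-\frac12(\mathrm{dist}(o,\cdot)-\frac1n)\}$ has the
boundary values of $w$, and $|\nabla\zeta|\le\frac12$. Testing \eqref{eq} with
$w-\zeta$ and using $as\le as^2+1$, we get
$$\int w^kas^2\le\frac12\int w^kas\le\frac12\int w^kas^2+\frac12\vol\Omega .$$
This is the first inequality in \eqref{flux}. Integrating \eqref{eq} shows
that the two fluxes have a common value $J$. Multiplying \eqref{eq} by $w$
before integrating gives $(1-\frac1n)J=\int w^kas^2$.
\end{proof}

On the set $\{s>0\}$ we introduce
$$\nu=-\frac{\nabla w}s,\quad H=\dv\nu,\quad y=\frac sw,\quad
\xi=\nu\log s,\quad T=\nabla\log s-\xi\nu,$$
as well as $\Psi=sw^m$ and $\eta=\xi-my$. Then $\nabla_\nu\nu=T$ and
$\nabla\log\Psi=\eta\nu+T$. In this notation \eqref{eq} reads
\begin{equation}\label{H}
H=ky-(1+b)\xi .
\end{equation}
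Let $K$ be the Gauss curvature of the level surfaces, and define
$$\vartheta(s)=\min\Big\{2-\frac{k+4}s,\ \frac1n-m\Big\},\qquad
Y=\Psi\big(H\nu-T-2\nabla\log\phi-\vartheta(s)y\,\nu\big).$$
The first entry of the minimum is the smaller one exactly when $s<s_n$. The
field $Y$ is locally Lipschitz on $\{s>0\}$. With $N=-\nu$, its normal
component contains the factor $H+2N\log\phi$, which is the trace of
$\II+N\log\phi$ on the level surface.

\begin{lem}\label{L2}
Almost everywhere on $\{s>0\}$,
$$\dv Y\le2K\Psi-(k+4)w^ks^2 .$$
\end{lem}

\begin{proof}
Let $\II$ be the second fundamental form of the level surfaces, and let
$\tr_\Sigma$ denote the trace over their tangent planes. The Ricci identity
for the unit field $\nu$ and the Gauss equation give
$$\dv(H\nu-T)=H^2-|\II|^2-\Ric(\nu,\nu)=2K-\Scal+\Ric(\nu,\nu)
=2K-\tr_\Sigma\Ric .$$
Hence
$$\dv\big(\Psi(H\nu-T)\big)=\Psi\big(2K-\tr_\Sigma\Ric+H\eta-|T|^2\big).$$
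Next,
$-2\Delta\log\phi=\frac2p\phi^p\Delta\phi^{-p}-2p|\nabla\log\phi|^2$.
Completing the square in $\nabla\log\phi$, we obtain
$$\dv(-2\Psi\nabla\log\phi)\le
\Psi\Big(\frac2p\phi^p\Delta\phi^{-p}+\frac1{2p}\big(\eta^2+|T|^2\big)\Big).$$
By \eqref{H} we have $-H=\eta+2y+b\xi$. Adding the last two displays therefore
gives
\begin{equation}\label{d1}
\begin{split}
&\dv\big(\Psi(H\nu-T-2\nabla\log\phi)\big)\\
&\qquad\le\Psi\big(2K-\tr_\Sigma\Ric^{\phi,p}-\alpha|T|^2
-\alpha\eta^2-2y\eta-b\xi\eta\big).
\end{split}
\end{equation}
Since $\nu\log y=\xi+y$, \eqref{H} also yields
\begin{equation}\label{d2}
\dv(\Psi\vartheta y\nu)=\Psi y\Big(\vartheta\big(\eta+(k+1)y-b\xi\big)
+s\vartheta'\xi\Big).
\end{equation}
As $\Ric^{\phi,p}\ge0$, it follows from \eqref{d1} and \eqref{d2} that
$\dv Y\le\Psi(2K-Q)$, where
$$Q=\alpha\eta^2+(2+\vartheta)y\eta+(k+1)\vartheta y^2+s\vartheta'y\xi
+b\xi\big(\xi-(m+\vartheta)y\big).$$
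Since $\Psi y^2/s=w^ks^2$, it remains to prove $Q\ge(k+4)y^2/s$. We have
$\xi=0$ almost everywhere on $\{s=s_n\}$, so this set may be included in
either of the following cases.

(a) Let $s\le s_n$. Then $\vartheta=2-(k+4)/s$ and $s\vartheta'=(k+4)/s$.
Using $\xi-\eta=(k+2)y$, we find
$$Q=\alpha\eta^2+4y\eta+2(k+1)y^2+(k+4)\frac{y^2}s
+b\xi\big(\xi-(m+\vartheta)y\big).$$
The first three terms add up to at least $2y^2$, because $4/\alpha=2k$. The
last term vanishes for $s\le1$. For $1<s\le s_n$ we have
$0\le m+\vartheta\le1/n$ and $b\le n$, so it is at least $-y^2/(4n)$. Thus
$Q\ge(k+4)y^2/s$.

(b) Let $s>s_n$. Then $\vartheta'=0$, $b=n$ and $m+\vartheta=1/n$, so
$$Q=(n+\alpha)\xi^2-\Big(2\alpha m+k+1-\frac1n\Big)y\xi
+\Big(\alpha m^2-m-\frac1n\Big)y^2 .$$
Since $\alpha m=2+2\alpha$, the coefficient of $y\xi$ is at most $k+9$ in
absolute value, and that of $y^2$ is at least $k+5$. As $4n\ge(k+9)^2$, we get
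$Q\ge(k+4)y^2\ge(k+4)y^2/s$.
\end{proof}

We now integrate this inequality. The weight $\phi$ survives only in boundary
terms, and these tend to zero.

\begin{lem}\label{L3}
The solution of Lemma \ref{L1} satisfies
$$(k+4)\int_{A_n}w^k|\nabla w|^2\le
4\pi\int_{1/n}^1t^m\chi(\Sigma_t)\,dt+Cn^{-1/2}.$$
\end{lem}

\begin{proof}
(a) In steps (a) and (b) the integer $n$ is fixed, and constants may depend on
it. We claim that $|\Hess_w|^2/s$ is integrable on $\{s>0\}$. The critical set
of $w$ is compact in $A_n$. Near it we have $a=1$, so $v=w^{k+1}$ is harmonic
there. A trace-free symmetric $3\times3$ matrix $P$ satisfies
$|Pe|^2\le\frac23|P|^2$ for unit vectors $e$. Hence, for
$V_\varepsilon=(|\nabla v|^2+\varepsilon)^{1/2}$, Bochner's formula gives
$$\Delta V_\varepsilon\ge\frac{|\Hess_v|^2}{3V_\varepsilon}-CV_\varepsilon .$$
Integrate against a cutoff function equal to $1$ near the critical set, and
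let $\varepsilon\downarrow0$. This shows that $|\Hess_v|^2/|\nabla v|$ is
integrable near the critical set, and the claim follows.

(b) By the Gauss equation, $|K|\Psi\le C(s+|\Hess_w|^2/s)$, which is
integrable. Also $|Y|\le C(|\Hess_w|+s)$. Let $\beta_\varepsilon$ be a cutoff
function of $s$, equal to $0$ for $s\le\varepsilon$ and to $1$ for
$s\ge2\varepsilon$, with derivative at most $2/\varepsilon$. Then
$$|\nabla\beta_\varepsilon|\,|Y|\le
C\Big(\frac{|\Hess_w|^2}s+|\Hess_w|\Big)1_{\{\varepsilon\le s\le2\varepsilon\}},$$
and the integral of the right side tends to $0$. Apply the divergence theorem
to $\beta_\varepsilon Y$, use Lemma \ref{L2}, and let
$\varepsilon\downarrow0$. We obtain
$$(k+4)\int_{A_n}w^ks^2\le\int_{\{s>0\}}2K\Psi
+\int_{\partial A_n}|\la Y,\nu\ra| .$$
By the coarea formula, Sard's theorem and the Gauss--Bonnet formula, the first
term on the right equals $4\pi\int t^m\chi(\Sigma_t)\,dt$.

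(c) It remains to estimate the boundary term, with constants independent of
$n$. On $\partial A_n$ the function $H$ is the mean curvature of
$\partial\Omega$ or of $\partial B_n$, and
$$|\la Y,\nu\ra|\le w^ms\,|H-2\nu\log\phi|+Cw^{k+1}(s+s^2).$$
By \eqref{a}, $s+s^2+s^4\le C(1+as)$. On $\partial\Omega$ we have $w=1/n$ and
$|H|\le C$, so \eqref{flux} gives
$$\int_{\partial\Omega}|\la Y,\nu\ra|\le Cn^{-k-1}(1+n^k)\le C/n .$$
The sphere $\partial B_n$ has area at most $Cn^{-2}$, and $|H|\le Cn$ on it.
Moreover $\int_{\partial B_n}s^4\le C$ by \eqref{flux}. H\"older's inequality
gives
$$\int_{\partial B_n}|\la Y,\nu\ra|\le C\int_{\partial B_n}(ns+s^2)
\le Cn^{-1/2}. \qedhere$$
\end{proof}

Let $\mathfrak r(o)\in(0,\infty]$ be the supremum of those $r$ for which
$B(o,r)$ lies in a compact connected smooth domain bounded by a single
two-sphere.

\begin{prp}\label{Pcap}
Under {\bf(H)}, for all $o\in M$ and $R>0$,
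$$\Capa B(o,R)\le C_p\min\{R,\mathfrak r(o)\}.$$
\end{prp}

\begin{proof}
Both sides scale like a length, so we may rescale the metric and assume
$R=1/(k+2)$. Let $w_n$ be the solution of Lemma \ref{L1}, extended by $1$ on
$B_n$ and by $1/n$ outside $\Omega$. By \eqref{a}, \eqref{flux} and
$w_n\ge1/n$,
$$\int_\Omega|\nabla w_n|^{n+2}\le s_n^n\,n^k\vol\Omega .$$
Since $s_n\to1$, we have
$\limsup_n\|\nabla w_n\|_j\le(\vol\Omega)^{1/j}$ for every finite $j$. By
Morrey's embedding, a subsequence converges uniformly, and weakly in every
$W^{1,j}(\Omega)$, to a function $w$. This function is $1$-Lipschitz on $M$,
vanishes outside $\Omega$, and satisfies $w(o)=1$. In particular
$w\ge1-\mathrm{dist}(o,\cdot)$.

A regular level $\Sigma_t$ of $w_n$ is connected and bounds the compact
connected domain $\{w_n\ge t\}$. Its Euler characteristic is therefore even.
So either $\Sigma_t$ is a sphere, or $\chi(\Sigma_t)\le0$. If
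$r>\mathfrak r(o)$, the first alternative is impossible for
$t<\inf_{B(o,r)}w_n$, and this infimum is at least $1-r-{\rm o}(1)$.
Consequently, along the subsequence,
$$\limsup_{n\to\infty}\int_{1/n}^1t^m\chi(\Sigma_t)\,dt
\le2\min\Big\{\frac1{m+1},\,\mathfrak r(o)\Big\}
\le2\min\{R,\mathfrak r(o)\}.$$
Put $h=2w^{(k+2)/2}$. By Lemma \ref{L3} and weak lower semicontinuity,
$$\int_M|\nabla h|^2=(k+2)^2\int_Mw^k|\nabla w|^2
\le\frac{8\pi(k+2)^2}{k+4}\min\{R,\mathfrak r(o)\}.$$
On $B(o,R)$, Bernoulli's inequality gives $h\ge2(1-R)^{(k+2)/2}\ge1$. So $h$
is admissible for the capacity, and the assertion follows.
\end{proof}

To remove {\bf(H)} we use two facts. The first is the spectral splitting
theorem of Antonelli--Pozzetta--Xu and
Catino--Mari--Mastrolia--Roncoroni.

\begin{lem}[\cite{APX,CMMR}]\label{Lsplit}
If $M\in\M(d,p)$ with $p>(d-1)/4$ has at least two ends, then $\Ric\ge0$, and
$M$ is isometric to the product of $\R$ with a closed manifold.
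\end{lem}

\begin{lem}\label{Lcover}
If $\pi:M'\to M$ is a Riemannian covering and $\pi(o')=o$, then
$\Capa B(o,R)\le\Capa B(o',R)$.
\end{lem}

\begin{proof}
Let $h\ge0$ be admissible for $B(o',R)$, and set
$\bar h(x)=\max_{\pi^{-1}(x)}h$. This function has compact support, and it is
at least $1$ on $B(o,R)=\pi(B(o',R))$. Locally it is a maximum of finitely
many Lipschitz functions. Hence
$|\nabla\bar h|^2(x)\le\sum_{\pi^{-1}(x)}|\nabla h|^2$ almost everywhere, and
we integrate over $M$.
\end{proof}

\begin{proof}[Proof that $(1)$ implies $(2)$]
By Lemma \ref{Lcover} we may assume that $M$ is simply connected. Then every
closed connected embedded surface separates $M$. If $M$ has one end,
Proposition \ref{Pcap} applies. Otherwise $\Ric\ge0$ by Lemma \ref{Lsplit},
and Bishop's theorem gives
$\Capa B(o,R)\le R^{-2}\vol B(o,2R)\le\frac{32\pi}3R\le C_pR$.
\end{proof}

\subsection{From (2) to (3)}

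Applying {\bf(S)} to the admissible functions in the definition of the
capacity, we get
$$\big(\vol B(o,R)\big)^{(d-2)/d}\le S\Capa B(o,R).$$
So $(2)$ implies $(3)$. When $d=3$ this gives $\vol B(o,R)\le(SC_pR)^3$.

\subsection{From (1) to (4)}

\begin{lem}\label{Lsph}
If $M$ satisfies {\bf(H)} and is nonparabolic, then it is exhausted by compact
connected domains, each bounded by a single two-sphere.
\end{lem}

\begin{proof}
We have to show that $\mathfrak r(o)=\infty$. If not, Proposition \ref{Pcap}
bounds the capacities of all balls centred at $o$ by one constant. Fix a ball
$B$. We can then choose inductively compactly supported Lipschitz functions
$h_j$, with $0\le h_j\le1$ and $\int|\nabla h_j|^2\le C$, such that $h_j=1$ on
$B$ and on the supports of $h_1,\dots,h_{j-1}$. Their gradients are orthogonal
in $L^2$. The average of the first $j$ functions shows that $\Capa B\le C/j$
for all $j$. Thus $M$ is parabolic, a contradiction.
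\end{proof}

\begin{proof}[Proof that $(1)$ implies $(4)$]
Let $M\in\M(3,p)$ be nonparabolic. By Lemma \ref{Lcover}, every connected
covering of $M$ is nonparabolic. The product of $\R$ with a closed manifold is
parabolic, so each such covering has one end by Lemma \ref{Lsplit}.

Lemma \ref{Lsph} therefore applies to the universal cover $\widetilde M$. By
van Kampen's theorem, the domains of the exhaustion are simply connected. They
are balls by Perelman's solution of the Poincar\'e conjecture \cite{MT}. An
increasing union of open three-cells is homeomorphic to $\R^3$ \cite{Br}, and
smooth structures are unique in dimension three. Hence $\widetilde M$ is
diffeomorphic to $\R^3$.

Suppose that $\pi_1(M)$ is nontrivial. It is torsion free, since it acts
freely on a contractible manifold. So $M$ has a covering
$M'=\widetilde M/\Z$, which is homotopy equivalent to a circle. Then
$H_2(M';\Z_2)=0$, so every closed connected embedded surface separates $M'$,
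and Lemma \ref{Lsph} applies to $M'$. A manifold covered by $\R^3$ is
irreducible \cite[Theorem 1.1 and Proposition 1.6]{Hat}. Thus each sphere of
the exhaustion bounds a ball, which must be its compact side. So $M'$ is an
increasing union of balls and is simply connected. This contradiction shows
that $M=\widetilde M$.
\end{proof}

\subsection{From (3) or (4) to (1)}

Let first $d=3$ and $p\le\frac12$. In the upper half-space model of
$\mathbb H^3$, the height function satisfies $\Delta x_3=-x_3$. For
$\phi=x_3^{-1/p}$ we get $\Ric^{\phi,p}=\frac1p-2\ge0$. Hyperbolic space
satisfies {\bf(S)} and has exponential volume growth, so $(3)$ fails. The
function $x_3$ descends to the quotient $\mathbb H^3/\Z^2$ by horizontal
translations. This quotient lies in $\M(3,p)$, and it is nonparabolic because
$x_3$ is positive, superharmonic and nonconstant. It is diffeomorphic to
$\mathbb T^2\times\R$, so $(4)$ fails.

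For $d\ge4$, the flat manifold $\R^{d-1}\times\mathbb S^1$ violates $(4)$. The
failure of $(3)$ is contained in the next result, which completes the proof of
Theorem \ref{T}. We shorten a line and absorb the resulting curvature into an
unbounded weight. Shortening a curve in this way was used for scalar curvature
by Lee, Naber and Neumayer \cite{LNN}.

\begin{prp}\label{Pex}
Let $d\ge4$, $p>0$, and let $V:[0,\infty)\to(0,\infty)$ be any increasing
function. There is a complete conformally flat metric $g$ on $\R^d$ which
belongs to $\M(d,p)$, satisfies {\bf(S)} and \eqref{form}, and has
$\vol B(0,R)\ge V(R)$ for all $R\ge5$.
\end{prp}

\begin{proof}
(a) Write points as $(z,t)\in\R^{d-1}\times\R$. Derivatives without a
subscript are Euclidean, and the constants $c,C$ depend only on $d$. Let
$0<\varepsilon\le\frac14$, and let $L_j$ be a sequence with
$L_1\ge1/\varepsilon$ and $L_{j+1}\ge2L_j$. Put
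$$\mu(t)=\sum_{j\ge1}\frac1{L_j\cosh(t/L_j)},\qquad
\lambda=\mu^{1/\varepsilon}.$$
Then $\mu$ is smooth, $0<\mu\le\frac12$, $|\mu'|\le\varepsilon\mu$ and
$|\mu''|\le\varepsilon^2\mu$. Hence $\lambda\le\varepsilon$ and
$|(\log\lambda)'|,|(\log\lambda)''|\le1$. Moreover,
\begin{equation}\label{mu}
\int_0^\infty\mu=\infty,\qquad\int_0^{L_j}\mu\le2j+1 .
\end{equation}
With $g_0$ the Euclidean metric, define
$$D=|z|^2+\lambda(t)^2,\qquad f=\frac\varepsilon2\log\frac D{1+|z|^2},\qquad
g=e^{2f}g_0 .$$
We have $\mu(t)\le e^f\le1$, and $e^f=\mu(t)$ on the axis $z=0$. Since $\mu$
is even, \eqref{mu} shows that every divergent curve has infinite length. So
$g$ is complete.

(b) We have $|\nabla D|^2\le4D$, $|\Hess_D|\le C$ and
$\Delta D\ge2(d-1)-6\varepsilon^2$. It follows that
$|\nabla f|\le C\varepsilon D^{-1/2}$ and $|\Hess_f|\le C\varepsilon/D$.
Therefore
$$\Ric_g=-(d-2)(\Hess_f-df\otimes df)-\big(\Delta f+(d-2)|\nabla f|^2\big)g_0
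\ge-\frac{C\varepsilon}{e^{2f}D}\,g .$$
For $u=D^{-1/4}$,
$$\frac{\Delta u}u=-\frac{\Delta D}{4D}+\frac{5|\nabla D|^2}{16D^2}
\le\frac1D\Big(-\frac{d-1}2+\frac54+\frac32\varepsilon^2\Big).$$
Since $d\ge4$, for small $\varepsilon$ we obtain
\begin{equation}\label{super}
\frac{\Delta_gu}u
=e^{-2f}\,\frac{\Delta u+(d-2)\la\nabla f,\nabla u\ra}u
\le-\frac1{8e^{2f}D}\le-p\,(\Ric_g)_- .
\end{equation}
Fix such an $\varepsilon$; it depends only on $d$ and $p$. Then
$\Ric^{\phi,p}\ge0$ for $\phi=u^{-1/p}$. Multiplying \eqref{super} by $\psi^2$
and integrating by parts, we get \eqref{form} and
\begin{equation}\label{hardy}
\int\frac{\psi^2}D\,e^{(d-2)f}dx\le8\int|\nabla\psi|^2e^{(d-2)f}dx
=8\int|\nabla_g\psi|_g^2\,d\vol_g .
\end{equation}
The $L^{2d/(d-2)}(g)$ norm of $\psi$ equals the Euclidean $L^{2d/(d-2)}$ norm
of $e^{(d-2)f/2}\psi$. Apply the Euclidean Sobolev inequality to the latter
function, and bound the term containing $\nabla f$ by \eqref{hardy}. This
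gives {\bf(S)}.

(c) Moving first along the axis and then radially, we see from \eqref{mu} that
$B(0,2j+3)$ contains the cylinder $\{|z|\le1,\ 0\le t\le L_j\}$. On this
cylinder $e^f\ge|z|/\sqrt2$, so its volume is at least $cL_j$. It suffices to
choose the sequence so that $cL_j\ge V(2j+5)$ for all $j$.
\end{proof}

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

Both corollaries rest on the following observation.

\begin{lem}\label{L4}
Let $d=3$ and $p>\frac12$. Let $W\ge\Ric_-$ be a continuous function such that
$p\int_MW\psi^2\le\int_M|\nabla\psi|^2$ for all $\psi\in C_0^\infty(M)$. Then
$M\in\M(3,p)$. If $W$ is not identically zero, then $M$ is diffeomorphic to
$\R^3$.
\end{lem}

\begin{proof}
Since $\underline{\Ric}\ge-W$, the hypothesis implies \eqref{spec}. It also
gives $\Capa B\ge p\int_BW$ for every ball $B$. So $M$ is nonparabolic if
$W\not\equiv0$, and Theorem \ref{T}(4) applies.
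\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\Ric_-\not\equiv0$, apply Lemma \ref{L4} with $W=\Ric_-$. Otherwise
$\Ric\ge0$. By Liu's theorem \cite{Liu}, a complete noncompact three-manifold
with $\Ric\ge0$ is diffeomorphic to $\R^3$, or its universal cover splits off
a line isometrically. Finally, the quotient $\mathbb H^3/\Z^2$ of Section 2.4
satisfies \eqref{form} with $p=\frac12$, since $\Ric_-=2$ and
$\Delta x_3=-x_3$. It satisfies neither alternative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
As $\II$ is trace free and $X$ has nonnegative sectional curvature, the Gauss
equation gives $\Ric_-\le\frac23|\II|^2$. Lemma \ref{L4}, with
$W=\frac23|\II|^2$ and $p=\frac32\delta>\frac12$, proves the first assertion
and shows that $M\in\M(3,p)$.

In either case of the second assertion, $\|\psi\|_{3/2}\le C\|\nabla\psi\|_1$
holds for $\psi\in C_0^\infty(M)$. This is the inequality of Michael and Simon
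\cite{MS} when $X=\R^4$, and that of Brendle \cite{Bre} in the other case.
Applying it to $\psi^4$ and using the Cauchy--Schwarz inequality, we obtain
{\bf(S)}. Theorem \ref{T}(3) now gives the volume bound.
\end{proof}

\end{document}
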